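\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\na{\nabla}
\def\p{\partial}
\def\ep{\epsilon}
\def\vep{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-collapsing and regularity without a phase bound]{Hamiltonian stationary Lagrangians with single-valued phases: non-collapsing and regularity without a phase bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study integral Lagrangian currents with single-valued harmonic phases in Ricci-flat K\"ahler manifolds of complex dimension $n$. Ding obtained an almost monotonicity formula and an Allard-type theorem for them, with constants depending on the supremum of the phase. We first give an exact monotonicity formula. Then we prove that for $n\le3$ a uniform lower volume bound and Allard's theorem hold with no quantitative assumption on the phase. For $n\ge4$ this is false, and we show that in $\C^n$ the sharp integrability exponent for the phase is $(n-3)/2$.
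\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a Ricci-flat K\"ahler manifold of complex dimension $n\ge2$ with complex structure $J$. Let $U\subset M$ be a relatively compact open set carrying a normalized parallel holomorphic volume form $\Omega$; we also allow $U=\C^n$. An oriented Lagrangian $L\subset U$ has a \emph{phase} $\theta$, defined by $\Omega|_L=e^{\sqrt{-1}\theta}\mathrm{vol}_L$, and its mean curvature is $H=J\na^L\theta$. It is \emph{Hamiltonian stationary Lagrangian} (HSL) exactly when $\theta$ is harmonic.

The main obstacle to a regularity theory for HSLs is that they can collapse: the cylinders $\mathbb S^1(\ep)\times\R^{n-1}$ have arbitrarily small volume in the unit ball. For Legendrian lifts of surfaces there are the monotonicity formulas of Schoen-Wolfson \cite{SW} and Rivi\`ere \cite{R}, while Orriols \cite[Appendix B]{O} observed that lifts of product tori collapse in higher dimensions. For Lipschitz graphs, sharp partial regularity is due to Bhattacharya-Orriols-Skorobogatova \cite{BOS}; see also Chen-Warren \cite{CW}.

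The phases of the cylinders and tori are multi-valued. Ding \cite{D} considered integral Lagrangian currents with \emph{single-valued} harmonic phases. He proved an almost monotonicity formula for a quantity $\mathbf m$ built from a power of $|\theta|$ with exponent depending on $\sup|\theta|$, a lower volume bound, and an Allard-type theorem \cite[Theorems 1.1, 5.3 and 1.3]{D}. The last result assumes that $0\le\theta\le\beta$, that the volume ratio is at most $1+\delta$, and that $\mathbf m$ is within a factor $1+\delta$ of its limit at scale zero, where $\delta$ depends on $\beta$. In this paper we determine to what extent the assumptions on the phase are needed.

We work with \emph{graded HSL varifolds} $(V,\theta)$, see Definition \ref{def}. They include Ding's currents. The phase is locally bounded, but none of our constants depends on a bound for it. Let $\mu$ be the weight measure of $V$, and let $\kappa$ bound the absolute values of the sectional curvatures of $U$. All balls are contained in $U$ and have radius at most $r_0=r_0(U)$, with $r_0(\C^n)=\infty$.

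For a point $y$ put $u=\dist(y,\cdot)^2$, $x=\frac12\na u$ and $w=(1-u/r^2)_+$. Define
\[
I_a(y,r)=\frac1{c_nr^n}\int e^{a\theta}w^2\,d\mu,\qquad c_n=\int_{\R^n}(1-|z|^2)_+^2\,dz .
\]

\begin{theorem}\label{mono}
If $(V,\theta)$ is a graded HSL varifold in $B_R(y)$, then for $a\in\R$ and $0<r<R$
\[
\p_rI_a+C\kappa rI_a\ge\frac1{c_nr^{n+3}}\int e^{a\theta}\Big(4w\Big|x^\perp+\frac{r^2w}{8}H\Big|^2+\frac{8a^2-3}{48}\,r^4w^3|H|^2\Big)d\mu,
\]
with $C=C(n)$, and with equality if $\kappa=0$. In particular, $e^{C\kappa r^2}I_a$ is nondecreasing in $r$ when $a^2\ge3/8$.
\end{theorem}

This bounds an exponentially weighted volume from below. Our main estimate removes the weight in low dimensions, and finds the right weight in $\C^n$. Set
\[
q=\begin{cases}0&\text{if } n\le3,\\ (n-3)/2&\text{if $n\ge4$ and $U$ is flat},\\ (n-2)/2&\text{if $n\ge4$ and $U$ is not flat}.\end{cases}
\]

\begin{theorem}\label{main}
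For each $\delta\in(0,1]$ there is $\ep=\ep(n,\delta)>0$ with the following property. If $(V,\theta)$ is a graded HSL varifold in $B_r(p)$, $a\in\R$ and
\begin{equation}\label{hyp}
\int_{B_r(p)\cap\{\theta>a\}}(1+\theta-a)^q\,d\mu\le\ep r^n,
\end{equation}
then $\theta\le a+\delta$ $\mu$-a.e. in $B_{r/2}(p)$. Moreover, every graded HSL varifold in $B_r(p)$ with $p\in\spt V$ satisfies
\begin{equation}\label{lower}
\int_{B_r(p)}(1+|\theta-a|)^q\,d\mu\ge c(n)r^n\qquad\text{for all }a\in\R .
\end{equation}
In particular, $\mu(B_r(p))\ge c(n)r^n$ if $n\le3$.
\end{theorem}

Let $P$ denote the tangent plane of $V$. In normal coordinates $z$ at $p$, the excess is
\[
\mathcal E(V,p,r)=\inf_{P_0}r^{-n}\int_{B_r(p)}\big(r^{-2}\dist(z,P_0)^2+|P-P_0|^2\big)d\mu,
\]
where $P_0$ runs over the $n$-dimensional subspaces of $T_pM$.

\begin{theorem}\label{allard}
Fix $\tau\in(0,1)$, and if $n\ge4$ also fix $q'>q$ and $\Lambda>0$. There is $\delta>0$, depending only on these numbers and $U$, with the following property. Let $(V,\theta)$ be a graded HSL varifold in $B_r(p)$ with $r\le\delta$, $p\in\spt V$,
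\[
\mu(B_r(p))\le(2-\tau)\omega_nr^n\qquad\text{and}\qquad\mathcal E(V,p,r)\le\delta .
\]
If $n\ge4$, assume also that $\int_{B_r(p)}|\theta-a|^{q'}d\mu\le\Lambda r^n$ for some $a\in\R$. Then in $B_{\delta r}(p)$ the varifold $V$ is a smooth embedded HSL of multiplicity one, whose second fundamental form is bounded by $(\delta r)^{-1}$.
\end{theorem}

Thus in Calabi-Yau surfaces and threefolds, Allard's theorem holds in its classical one-scale form. In \cite{D}, small excess is deduced from the pinching of $\mathbf m$ (see the proof of Theorem 6.8 there). So Theorem \ref{allard} weakens the hypotheses of \cite[Theorem 1.3]{D} in every dimension. In \S6 we prove that the dimension $3$ and the exponent $(n-3)/2$ are optimal.

\begin{theorem}\label{sharp}
Let $U=\C^n$ with $n\ge4$. Both assertions of Theorem \ref{main} fail for every exponent in $[0,(n-3)/2)$, and Theorem \ref{allard} fails for $q'=(n-3)/2$.
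\end{theorem}

\begin{remark}
Two questions remain open. For non-flat $U$ and $n\ge4$, we do not know whether $(n-2)/2$ can be lowered to $(n-3)/2$. For $n\le3$, we do not know whether the bound $\mu(B_r(p))\le(1+\delta)\omega_nr^n$ alone implies regularity. For $n\ge4$ it does not, even with a bounded phase (see \S6).
\end{remark}

To prove Theorem \ref{main}, we regard the phase as a time variable and follow the measure $|H|^2\mu$ on the slabs $\{|\theta-t|\le1\}$. A radial potential of this measure obeys, at points where it is touched from above, an inequality of porous medium type (Lemma \ref{touch}). We then apply the maximum principle, with a barrier modelled on the waiting-time solution of the porous medium equation (see \cite{Va}). Weighting the volume by a convex function of $\theta$, and concluding regularity by the theorem of Bourni-Volkmann \cite{BV}, are ideas from \cite{D}. The square in Theorem \ref{mono} is completed as in Simon's formula \cite{S}.

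\section{Preliminary}

\subsection{Graded HSL varifolds}

\begin{definition}\label{def}
A \emph{graded HSL varifold} in an open set is an integral Lagrangian $n$-varifold $V$ with a function $\theta\in L^\infty_{\rm loc}(\mu)$ and a tangent vector field $\xi\in L^2_{\rm loc}(\mu)$ such that
\begin{align}
&\int f(\theta)\big(\dv_PY+\lan J\xi,Y\ran\big)+f'(\theta)\lan\xi,Y\ran\,d\mu=0,\label{fv}\\
&\int f(\theta)\lan\na\psi,\xi\ran+f'(\theta)\psi|\xi|^2\,d\mu=0\label{harm}
\end{align}
for all $f\in C^\infty(\R)$, all $C^1_c$ vector fields $Y$ and all $\psi\in C_c^1$.
\end{definition}

Taking $f=1$ shows $H=J\xi$. For a smooth HSL with single-valued phase, the identities hold with $\xi=\na^L\theta$ by the divergence theorem.

They also hold for an integral Lagrangian cycle with locally bounded, single-valued harmonic phase in the sense of \cite[Definition 2.4]{D}. Locally such a current splits into components. On each one, $\theta$ is weakly harmonic, is a $W^{1,2}$ limit of smooth functions $\theta_i$, and satisfies $H=J\na^L\theta$; the gradients agree where components overlap \cite[Theorem 3.2, Lemma 9.1 and \S5]{D}. Test with $f(\theta_i)Y$ and $f(\theta_i)\psi$, let $i\to\infty$, and sum over the components.

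The definition is preserved by rescaling the metric, by adding a constant to $\theta$, by replacing $(J,\theta,\xi)$ with $(-J,-\theta,-\xi)$, and by taking the product with $\R\subset\C$.

\medskip
\noindent\textbf{Notational conventions.} The letters $C,c$ denote positive constants depending only on $n$, unless stated otherwise. In the proofs we rescale the ball under consideration to unit size, and $\kappa$ then refers to the rescaled metric. By the choice of $r_0$, the injectivity radius is at least $10$, $\kappa$ is as small as we like in terms of $n$, and the ball is isometrically embedded in some $\R^m$ (Nash) with second fundamental form bounded by $1$. Hessian comparison gives $|\na^2u-2\,\mathrm{Id}|\le C\kappa u$. Since $J$ is skew and parallel,
\begin{equation}\label{hess}
|\dv_P\na u-2n|+|\dv_P(J\na u)|\le C\kappa u .
\end{equation}

\subsection{Two results on varifolds}

Allard's isoperimetric inequality (\cite[7.1]{A}, \cite[Theorem 2.2]{Me}) states that a rectifiable $n$-varifold $W$ in $\R^m$ with finite mass and finite first variation satisfies
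$\|W\|(\{\Theta^n\ge1\})\le C\|W\|(\R^m)^{1/n}\|\delta W\|(\R^m)$.
Let $\chi\in C^\infty(\R)$ and $\psi\in C^1_c$ take values in $[0,1]$. We apply this to $W=\chi(\theta)\psi V$, whose first variation is given by \eqref{fv}. Writing $\chi$ for $\chi(\theta)$, we get
\begin{equation}\label{iso}
\mu(\{\chi\psi=1\})\le C\Big(\int\chi\psi\,d\mu\Big)^{1/n}\int\chi(|\na\psi|+\psi)+(\chi+|\chi'|)\psi|\xi|\,d\mu .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2 of the arXiv version]{BV}}]\label{BV}
For $\alpha\in(0,1)$ there are $\delta_0,\gamma_0>0$, depending only on $n,m,\alpha$, with the following property. Let $V$ be an integral $n$-varifold in a ball $\mathbf B_R(0)\subset\R^m$ with $0\in\spt V$ and $\mu(\mathbf B_R(0))\le(1+\delta_0)\omega_nR^n$. Suppose that
\[
\int\dv_PZ\,d\mu\le\delta_0(\rho/R)^\alpha\int\|DZ\circ P\|\,d\mu
\]
for all balls $\mathbf B_\rho\subset\mathbf B_R(0)$ and all $Z\in C^1_c(\mathbf B_\rho,\R^m)$. Then $\spt V\cap\mathbf B_{\gamma_0R}(0)$ is a $C^{1,\alpha}$ graph with uniform scale-invariant estimates.
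\end{theorem}

\section{Graded HSL varifolds: monotonicity and energy estimates}

\begin{proof}[Proof of Theorem \ref{mono}]
Use \eqref{fv} with $f(t)=e^{at}$, $Y=w^2x$, and \eqref{harm} with $f(t)=ae^{at}$, $\psi=r^2w^3/6$. Since $\na\psi=-w^2x$, the terms containing $\lan x,\xi\ran$ cancel in the sum, and
\[
\int e^{a\theta}\Big(w^2\dv_Px-\frac{4w}{r^2}|x^\top|^2+w^2\lan x^\perp,H\ran+\frac{a^2r^2}6w^3|H|^2\Big)d\mu=0 .
\]
Add this to $c_nr^{n+1}\p_rI_a=\int e^{a\theta}(4r^{-2}w|x|^2-nw^2)d\mu$, complete the square, and use \eqref{hess}.
\end{proof}

Almost every point $z$ is a Lebesgue point of $\theta$ at which $V$ has a tangent plane of multiplicity at least one. Hence, for $\mu$-a.e. $z$ and all $|a|\ge1$,
\begin{equation}\label{mean}
e^{a\theta(z)}\le e^{C\kappa r^2}I_a(z,r).
\end{equation}

The next lemma bounds the energy of a slab by the volume alone.

\begin{lemma}
For $f\in C^\infty(\R)$ and $\psi\in C_c^2$,
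\begin{equation}\label{flux}
\int(f'+f''')(\theta)\,\psi|\xi|^2d\mu=\int f'(\theta)\dv_P\na\psi+f(\theta)\dv_P(J\na\psi)\,d\mu .
\end{equation}
Consequently, for $T\in\R$ and $g\in C_c^\infty((T,\infty))$,
\begin{equation}\label{energy}
\int g(\theta)\psi|\xi|^2d\mu\le C\|g\|_{L^1}\int_{\{\theta>T\}}|\na^2\psi|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Add \eqref{fv} for the pairs $(f',\na\psi)$ and $(f,J\na\psi)$. The terms containing $\lan J\xi,\na\psi\ran$ cancel, so the right side of \eqref{flux} equals $-\int(f+f'')(\theta)\lan\na\psi,\xi\ran d\mu$. Now \eqref{harm} gives \eqref{flux}.

For \eqref{energy}, take $f(t)=\int_{-\infty}^t(1-\cos(t-s))g(s)ds$. Then $f'+f'''=g$, $|f|+|f'|\le3\|g\|_{L^1}$, and $f=0$ on $(-\infty,T]$.
\end{proof}

\section{Graded HSL varifolds: phase and volume estimates}

In this section $n\ge3$ until the proof of Theorem \ref{main}. We first treat the exponent $(n-2)/2$ by a De Giorgi iteration.

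\begin{proposition}\label{DG}
Let $\ell=(n-2)/2$ and $\delta\in(0,1]$. If $(V,\theta)$ is a graded HSL varifold in $B_1$ and $\int_{\{\theta>0\}}(1+\theta)^\ell d\mu$ is small enough in terms of $n$ and $\delta$, then $\theta\le\delta$ a.e. in $B_{1/2}$.
\end{proposition}

\begin{proof}
Here constants may depend on $\delta$. Let $r_j=\frac12+2^{-j-1}$, $T_j=\delta(1-2^{-j})$ and
\[
Y_j=\int_{B_{r_j}\cap\{\theta>T_j\}}(1+\theta-T_j)^\ell d\mu .
\]
Fix $j$. For integers $i\ge0$ put
\[
a_i=\mu(B_{r_j}\cap\{0<\theta-T_j-i<2\}),\qquad b_i=\mu(B_{r_j}\cap\{\theta>T_j+i\})\ge a_i .
\]
Choose $\chi\in C_c^\infty((T_j+i,T_j+i+2))$ equal to $1$ on $[T_{j+1}+i,T_{j+1}+i+1]$. Choose $\psi$ equal to $1$ on $B_{r_{j+1}}$ and supported in $B_{(r_j+r_{j+1})/2}$. We can arrange $|\chi'|,|\na\psi|\le C2^j$. By \eqref{energy}, the integral of $|\xi|^2$ over $\spt\psi\cap\{\theta\in\spt\chi\}$ is at most $C4^jb_i$. So \eqref{iso} gives
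\[
\mu(B_{r_{j+1}}\cap\{0\le\theta-T_{j+1}-i\le1\})\le C4^ja_i^{\frac12+\frac1n}b_i^{\frac12}.
\]
Multiply by $(2+i)^\ell$, sum over $i$, and use H\"older's inequality:
\[
Y_{j+1}\le C4^j\Big(\sum_i(1+i)^\ell a_i\Big)^{\frac12+\frac1n}\Big(\sum_i(1+i)^\ell b_i^{1+1/\ell}\Big)^{\frac12-\frac1n}.
\]
The first sum is at most $2Y_j$. Since $(1+i)b_i^{1/\ell}\le Y_j^{1/\ell}$ and $\sum_i(1+i)^{\ell-1}b_i\le CY_j$, the second is at most $CY_j^{1+1/\ell}$. Thus $Y_{j+1}\le C4^jY_j^{1+1/n}$, and $Y_j\to0$ if $Y_0$ is small.
\end{proof}

To go below this exponent, define the mass and the energy of a slab by
\[
m_t(A)=\mu(A\cap\{|\theta-t|\le1\}),\qquad\sigma_t(A)=\int_{A\cap\{|\theta-t|\le1\}}|\xi|^2d\mu .
\]
Put $m_t^*=\sup_{|t'-t|\le3}m_{t'}$ and $\sigma_t^*=\sup_{|t'-t|\le3}\sigma_{t'}$. Up to a factor $4$, these control the slab $\{|\theta-t|\le4\}$.

Let $k$ be the mollification of $(1+\cos t)\mathbf 1_{[-\pi,\pi]}(t)$ at scale $1/10$. Then $h:=k+k''$ is the mollification of $\mathbf 1_{[-\pi,\pi]}$. Both functions are nonnegative and supported in $(-4,4)$. Moreover $k\ge1$ on $[-1,1]$, and $h=1$ on $[-3,3]$.

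Let $(V,\theta)$ be a graded HSL varifold in $B_2=B_2(y)$, and $u=\dist(y,\cdot)^2$. For $0\le s\le3$ define the potential
\[
E(s,t)=\int_{\{u\le s\}}(s-u)\,h(\theta-t)|\xi|^2+2n\,k(\theta-t)\,d\mu .
\]
It is nondecreasing in $s$, smooth in $t$, and jointly upper semicontinuous. Fix $s_0\in[1,2]$ and let $A_\rho=\{|u-s_0|\le\rho\}$. The point of the definition is that, up to a curvature term, $\p_tE(s_0,t)$ depends only on the part of $V$ near $\{u=s_0\}$.

\begin{lemma}
For $0<\rho\le1$,
\begin{equation}\label{local}
|\p_tE(s_0,t)|\le C\Big(\rho^{-1}m_t^*(A_\rho)+\big(m_t^*(A_\rho)\sigma_t^*(A_\rho)\big)^{1/2}+\kappa m_t^*(B_2)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth $\Psi$ with $\Psi(v)=v_+$ for $|v|\ge\rho$, $0\le\Psi'\le1$ and $|\Psi''|\le C/\rho$. Below, $\Psi$ and its derivatives are evaluated at $s_0-u$, and $h,k$ at $\theta-t$. Let
$\tilde E(t)=\int\Psi h|\xi|^2+2n\Psi'k\,d\mu$.
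By \eqref{flux} with $f=k(\cdot-t)$ and $\psi=\Psi(s_0-u)$,
\begin{align*}
-\tilde E'(t)={}&\int\Psi''\big(k'|(\na u)^\top|^2+k\lan J\na u,(\na u)^\top\ran\big)d\mu\\
&-\int\Psi'\big(k'(\dv_P\na u-2n)+k\dv_P(J\na u)\big)d\mu .
\end{align*}
By \eqref{hess}, this is bounded by $C\rho^{-1}m_t^*(A_\rho)+C\kappa m_t^*(B_2)$.

The function $\zeta=(s_0-u)_+-\Psi$ is a uniform limit of smooth functions supported in $A_\rho$ with gradients bounded by $C$. So \eqref{harm} gives $|\int\zeta h'|\xi|^2d\mu|\le C\int_{A_\rho}h|\xi|\,d\mu$. Therefore
\[
|\p_tE(s_0,t)-\tilde E'(t)|\le C\int_{A_\rho}h|\xi|\,d\mu+Cm_t^*(A_\rho),
\]
and \eqref{local} follows from the Cauchy-Schwarz inequality.
\end{proof}

The next lemma says that $E$ is almost stationary in $t$ wherever it is touched from above by a function of small convexity in $s$.

\begin{lemma}\label{touch}
For each $\beta\in(0,1)$ there is $\eta=\eta(n,\beta)\in(0,1)$ with the following property. Let $t_0\in\R$ and $0<\vep\le1/50$. Suppose that, for all $(t,\rho)$ with $\vep e^{|t-t_0|}\le\rho\le1$,
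\begin{itemize}
\item[i)] $m_t(B_2)+\sigma_t(B_2)\le\eta^2$;
\item[ii)] $\kappa m_t(B_2)\le\eta^2\rho^{n-1}$;
\item[iii)] $E(s_0+\rho,t)+E(s_0-\rho,t)-2E(s_0,t_0)\le\eta\rho^{n-1}$.
\end{itemize}
Then $|\p_tE(s_0,t_0)|\le\beta\eta\vep^{n-1}$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be small and $\eta=\gamma^{n-3/4}$, so that $\eta^2\le\gamma^{n+1}$. For $a\ge\vep$, let $S(a)$ be the statement
\begin{equation}\label{S}
m_t(A_\rho)\le\gamma^n\rho^n\ \text{ and }\ \sigma_t(A_\rho)\le\gamma^{n-1}\rho^{n-2}\quad\text{whenever }ae^{|t-t_0|}\le\rho\le1 .
\end{equation}
By i), these inequalities hold when $\rho\ge1/50$. In particular $S(a)$ is true for $a\ge1/50$. We show that $S(2a)$ implies $S(a)$ for every $a\ge\vep$.

Assume $S(2a)$. If $50ae^{|t'-t_0|}\le1$, use \eqref{local} at time $t'$ with radius $50ae^{|t'-t_0|}$. Since $2e^3<50$, both $S(2a)$ and ii) apply with this radius at all times within $3$ of $t'$. Hence
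\begin{equation}\label{slow}
|\p_tE(s_0,t')|\le C\gamma^{n-1/2}\big(ae^{|t'-t_0|}\big)^{n-1}.
\end{equation}
Now let $ae^{|t-t_0|}\le\rho<1/50$. Integrating \eqref{slow} from $t_0$ to $t$ gives
\begin{equation}\label{drift}
|E(s_0,t)-E(s_0,t_0)|\le C\gamma^{n-1/2}\rho^{n-1}.
\end{equation}
Also, $S(2a)$ with radius $50\rho$ gives
\begin{equation}\label{coarse}
m_t^*(A_{2\rho})\le C\gamma^n\rho^n,\qquad\sigma_t^*(A_{2\rho})\le C\gamma^{n-1}\rho^{n-2}.
\end{equation}

The second difference of $s\mapsto(s-u)_+$ at $s_0$ with step $2\rho$ is $(2\rho-|u-s_0|)_+$. Therefore
\[
E(s_0+2\rho,t)+E(s_0-2\rho,t)-2E(s_0,t)\ge\rho\,\sigma_t(A_\rho)-Cm_t^*(A_{2\rho}).
\]
With iii), \eqref{drift} and \eqref{coarse}, this yields $\sigma_t(A_\rho)\le C\gamma^{n-3/4}\rho^{n-2}$.

Next apply \eqref{iso} with cutoffs equal to $1$ on $A_\rho$ and $[t-1,t+1]$, and supported in $A_{2\rho}$ and $[t-2,t+2]$. By \eqref{coarse},
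\[
m_t(A_\rho)\le C\gamma\rho\,\big(\gamma^n\rho^{n-1}+\gamma^{n-1/2}\rho^{n-1}\big)\le C\gamma^{n+1/2}\rho^n .
\]
For small $\gamma$, these two estimates prove $S(a)$.

By induction $S(2\vep)$ holds. Now \eqref{slow} with $a=\vep$ and $t'=t_0$ gives $|\p_tE(s_0,t_0)|\le C\gamma^{1/4}\eta\vep^{n-1}$, and we choose $\gamma$ with $C\gamma^{1/4}\le\beta$.
\end{proof}

\begin{proposition}\label{barrier}
There is $\eta_0=\eta_0(n)>0$ with the following property. If
\[
m_t(B_2)+\sigma_t(B_2)\le\eta_0(1+t)^{-\frac{n-3}2}\qquad\text{for all }t\ge0,
\]
then for all $t\ge5$
\[
m_t(B_{1/2})+\sigma_t(B_{1/2})\le2e^{-t}+C\kappa\,\mu(B_2\cap\{\theta>-2\}).
\]
\end{proposition}

\begin{proof}
We choose constants in the order $K,\eta,\eta_1,\eta_0$. Here $K\ge1$ is a dimensional constant fixed below, $\eta$ is given by Lemma \ref{touch} for $\beta=1/(2K)$, and $\eta_0\ll\eta_1\ll\eta^2$. Put
\[
v(t)=\kappa\int_{B_2\cap\{\theta>-2\}}e^{-|\theta-t|}d\mu,
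\]
which we may assume to be finite. Then $v(t)\le e^{|t-t'|}v(t')$ for all $t,t'$, and $\kappa m_t(B_2)\le e\,v(t)$ for $t\ge0$. Define
\[
b(s,t)=\eta_1(1+t)^{-\frac{n-3}2}(s-1)_+^{n-1}+e^{-t}+\frac e\eta\int_t^\infty v .
\]
It suffices to prove $E\le b$ on $[0,3]\times[5,\infty)$, because the case $s=1$ gives the assertion.

Suppose this fails. Since $E=0$ for large $t$, the function $E-b$ attains a positive maximum at some $(s_0,t_0)$. On this domain,
\[
E+|\p_tE|\le C\eta_0(1+t)^{-\frac{n-3}2}.
\]
Comparing with the first two terms of $b$ shows that $s_0<2$ and $t_0\ge10$. As $E$ is nondecreasing in $s$, we may take $s_0\ge1$. Let
\[
D=-\p_tb(s_0,t_0)=-\p_tE(s_0,t_0),\qquad\text{so that}\qquad e^{-t_0}\le D\le C\eta_0 .
\]
Define $\vep$ by $\eta\vep^{n-1}=KD$. Then $e^{-t_0/2}\le\vep\le1/50$.

We verify the hypotheses of Lemma \ref{touch}. Let $\vep e^{|t-t_0|}\le\rho\le1$. Then $t\in[t_0/2,3t_0/2]$, so $t\ge5$ and i) holds. Since $D\ge e\,v(t_0)/\eta$, we have $\kappa m_t(B_2)\le\eta De^{|t-t_0|}\le\eta^2\rho^{n-1}$, which is ii).

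By maximality, the left side of iii) is at most
\[
\big[b(s_0+\rho,t)+b(s_0-\rho,t)-2b(s_0,t)\big]+2|b(s_0,t)-b(s_0,t_0)|.
\]
Term by term, $|\p_tb(s_0,t')|\le CDe^{|t'-t_0|}$ for $t'\in[t_0/2,3t_0/2]$. So the last summand is at most $C_1De^{|t-t_0|}$ with $C_1=C_1(n)\ge1$. We fix $K=2C_1$, which makes it at most $\frac12\eta\rho^{n-1}$.

If $n=3$, the bracket is at most $C\eta_1\rho^2$. If $n\ge4$, put $d=(s_0-1)/\sqrt{1+t_0}$. Then the bracket is at most $C\eta_1\rho^2(\rho^{n-3}+d^{n-3})$. The first term of $b$ gives $D\ge\frac{n-3}2\eta_1d^{n-1}$, so $d\le C(\eta/\eta_1)^{1/(n-1)}\rho$. In both cases the bracket is at most
\[
C(\eta_1/\eta)^{\frac2{n-1}}\,\eta\rho^{n-1}\le\tfrac12\eta\rho^{n-1}.
\]
This proves iii). Lemma \ref{touch} now gives $D\le\beta\eta\vep^{n-1}=D/2$, a contradiction.
\end{proof}

The curvature term in Proposition \ref{barrier} does not decay in $t$. For $n=3$ we overcome this by working at small scales along a well-chosen sphere.

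\begin{proposition}\label{decay}
Suppose that $n=3$, or that $n\ge4$ and $\kappa=0$. Let $(V,\theta)$ be a graded HSL varifold in $B_4=B_4(p)$ with $\int_{\{\theta>0\}}(1+\theta)^{(n-3)/2}d\mu\le\ep$. If $\ep$ is small in terms of $n$, then
\[
m_t(B_{1/2})\le Ce^{-c\sqrt t}\qquad\text{for all }t\ge C .
\]
\end{proposition}

\begin{proof}
By \eqref{energy}, for $t\ge2$,
\begin{equation}\label{start}
m_t(B_3)+\sigma_t(B_3)\le C\mu(B_4\cap\{\theta>t-2\})\le C\ep(t-1)^{-\frac{n-3}2}.
\end{equation}
If $\kappa=0$, we apply Proposition \ref{barrier} to $\theta-2$ and are done.

Let $n=3$, $d=\dist(p,\cdot)$ and $\nu=\mu\llcorner\{\theta>0\}$. The weak $(1,1)$ maximal inequality for $d_\#\nu$ provides $\Gamma\in[1,2]$ with
\[
\nu(\{|d-\Gamma|<\rho\})\le C\ep\rho\qquad\text{for all }\rho>0 .
\]
For $j\ge1$ put $\rho_j=4^{-j}$, $N_j=\{|d-\Gamma|<\rho_j\}$ and $T_j=Qj^2$, where $Q\ge5$ is a large absolute constant. We claim that
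\begin{equation}\label{shell}
\rho_j^{-3}m_t(N_j)+\rho_j^{-1}\sigma_t(N_j)\le\eta_0/64\qquad\text{for }t\ge T_j .
\end{equation}
For $j=1$ this follows from \eqref{start}. Assume it for $j$, and let $R=\rho_{j+1}$ and $y\in N_{j+1}$. Then $B_{2R}(y)\subset N_j$. After rescaling by $R^{-1}$ the curvature is at most $R^2$, and Proposition \ref{barrier} applies to $\theta-T_j$. For $t\ge T_j+5$ it gives
\[
R^{-3}m_t(B_{R/2}(y))+R^{-1}\sigma_t(B_{R/2}(y))\le2e^{T_j-t}+CR^{-1}\nu(B_{2R}(y)).
\]
Sum over a maximal $R/2$-separated subset of $N_{j+1}$. It has at most $CR^{-6}$ points, and the balls $B_{2R}(y)$ have bounded overlap. For $t\ge T_{j+1}$ the sum is at most
\[
C4^{6j}e^{-2Qj}+CR^{-1}\nu(N_j)\le C4^{6j}e^{-2Qj}+C\ep .
\]
This proves \eqref{shell} for $j+1$ when $Q$ is large and $\ep$ is small.

Choose radial cutoffs $\psi_j$ equal to $1$ on $\{d\le\Gamma-3\rho_j/4\}$ and to $0$ on $\{d\ge\Gamma-\rho_j/2\}$, with $|\na\psi_j|\le C\rho_j^{-1}$ and $|\na^2\psi_j|\le C\rho_j^{-2}$. Then $\psi_j\le\psi_{j+1}$, and $\psi_j=1$ on $B_{1/2}$. Let
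\[
F_j(t)=\int\psi_j\,h(\theta-t)|\xi|^2d\mu,\qquad t_j=T_j+3 .
\]
By \eqref{flux} with $f=k(\cdot-t)$ and by \eqref{shell}, $|F_j'(t)|\le C\rho_j^{-2}m_t^*(N_j)\le C\rho_j$ for $t\ge t_j$. Hence $F_j(t)\le F_{j+1}(t_{j+1})+Cj\rho_j$ for $t\in[t_j,t_{j+1}]$. Since $\theta$ is locally bounded, $F_i(t_i)=0$ for large $i$. Summing, we obtain $F_j(t)\le C2^{-j}$ on $[t_j,t_{j+1}]$.

Finally, use \eqref{fv} with $Y=\psi_j\na d^2$ and with a cutoff $f$ equal to $1$ on $[t-1,t+1]$ and supported in $[t-2,t+2]$. By \eqref{hess} and \eqref{shell}, for $t\in[t_j,t_{j+1}]$,
\[
m_t(B_{1/2})\le C\int_{\{|\theta-t|\le2\}}\psi_j|\xi|+|\na\psi_j|\,d\mu\le CF_j(t)^{1/2}+C\rho_j^2\le C2^{-j/2}.
\]
As $t$ is comparable to $j^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $a=0$. Taking the product with a line reduces the first assertion for $n=2$ to the case $n=3$. If $q=(n-2)/2$, it is Proposition \ref{DG}.

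In the remaining cases $q=(n-3)/2$. By covering and scaling, it suffices to prove $\theta\le\delta$ in $B_{1/4}$ under the hypotheses of Proposition \ref{decay}. For every integer $T\ge C$, that proposition gives
\[
\int_{B_{1/2}\cap\{\theta>0\}}(1+\theta)^{\frac{n-2}2}d\mu\le(1+T)^{1/2}\ep+C\sum_{i\ge T}i^{\frac{n-2}2}e^{-c\sqrt i}.
\]
Choosing first $T$ and then $\ep$, we make this as small as Proposition \ref{DG} requires. This proves the first assertion.

If the integral in \eqref{lower} is at most $\ep(n,1)r^n$, apply the first assertion to $\theta$ and $-\theta$. We get $|\theta|\le1$ in $B_{r/2}(p)$. Now \eqref{mean}, with exponent $1$ and radius $r/4$ at a point near $p$, gives $\mu(B_r(p))\ge cr^n$.
\end{proof}

\section{Graded HSL varifolds: regularity}

In this section $(V_i,\theta_i)$ are graded HSL varifolds in balls $B_{r_i}(p_i)\subset U$, with $r_i\to0$ and $p_i\in\spt V_i$. We rescale these balls to radius one, and identify them with $B_1\subset\C^n$ by normal coordinates. The metrics and complex structures converge smoothly to the standard ones, and the second fundamental forms in $\R^m$ tend to zero.

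\begin{lemma}\label{small}
Suppose that $V_i$ converges to a multiplicity one plane and that $\|\theta_i\|_{L^\infty}\to0$. Then for large $i$, in a fixed ball about $0$, $V_i$ is a smooth embedded submanifold of multiplicity one with uniformly bounded second fundamental form.
\end{lemma}

\begin{proof}
We drop the index $i$, and write $\ep$ for quantities tending to zero with $1/i$. For $y\in B_{1/4}$ we have $I_0(y,1/2)\le1+\ep$. By Theorem \ref{mono} with $a=1$, it follows that $I_0(y,r)\le1+\ep$ for all $r\le1/2$. So $V$ has multiplicity one in $B_{1/4}$, and $\mu(B_r(y))\le Cr^n$ for $r\le1/4$.

Fix $y\in\spt V\cap B_{1/4}$ and $r\le1/4$. Let $o(r)\le\ep$ be the essential oscillation of $\theta$ on $B_r(y)$. If $o(r)>0$, put $\vartheta=(\theta-\operatorname{ess\,inf}_{B_r(y)}\theta)/o(r)$, which lies in $[0,1]$ on $B_r(y)$. Let $\gamma$ be small. For a.e. $z,z'\in B_{\gamma r}(y)$, apply \eqref{mean} with radius $(1-\gamma)r$, at $z$ with $a=1/o(r)$ and at $z'$ with $a=-1/o(r)$. The two kernels are supported in $B_r(y)$, and differ by at most $C\gamma$ from the kernel $w^2$ of $I_0(y,r)$. Hence
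\[
e^{\vartheta(z)}+e^{1-\vartheta(z')}\le\frac1{c_nr^n}\int(e^\vartheta+e^{1-\vartheta})w^2d\mu+C\gamma+\ep\le1+e+C\gamma+\ep .
\]
The left side is at least $2e^{(1+\vartheta(z)-\vartheta(z'))/2}$, and $1+e<2e^{3/4}$. So $o(\gamma r)\le o(r)/2$ for a suitable $\gamma=\gamma(n)$. Thus $o(r)\le\ep r^\alpha$ for some $\alpha=\alpha(n)\in(0,1)$.

We now verify the hypothesis of Theorem \ref{BV} with $R=1/20$. Let $Z\in C_c^1(\mathbf B_\rho,\R^m)$, where $\mathbf B_\rho\subset\mathbf B_R$ contains a point $y\in\spt V$. Choose $b$ with $|\theta-b|\le\ep\rho^\alpha$ on $\mathbf B_\rho$. Adding \eqref{fv} for the pairs $(\cos(\cdot-b),Y)$ and $(\sin(\cdot-b),JY)$ gives
\begin{equation}\label{twist}
\int\cos(\theta-b)\dv_PY+\sin(\theta-b)\dv_P(JY)\,d\mu=0,
\end{equation}
an identity familiar for HSL surfaces (cf. \cite{SW}). Take $Y=(\sqrt{|Z|^2+s^2}-s)\na\dist(y,\cdot)^2$ and let $s\to0$. By \eqref{hess}, we get $\int|Z|d\mu\le C\rho\int\|DZ\circ P\|d\mu$. Taking for $Y$ the part of $Z$ tangent to $U$, we then get
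\[
\Big|\int\dv_PZ\,d\mu\Big|\le\ep\rho^\alpha\int\|DZ\circ P\|d\mu+\ep\int|Z|d\mu\le\ep\rho^\alpha\int\|DZ\circ P\|d\mu .
\]
By Theorem \ref{BV}, $V$ is a $C^{1,\alpha}$ graph $L$ in a fixed ball, with uniform estimates.

Its mean curvature is in $L^2$, so the graph is locally $W^{2,2}$. Then \eqref{fv} with $f(t)=t$ says that $\xi$ is the weak gradient of $\theta$ on $L$, and \eqref{harm} says that $\theta$ is weakly harmonic for a $C^\alpha$ metric. Schauder estimates bound $\theta$ in $C^{1,\alpha}$, hence $H$ in $C^\alpha$, hence $L$ in $C^{2,\alpha}$. Iterating gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allard}]
Suppose the theorem fails for $\delta=1/i$, and rescale the counterexamples as above. If $n\ge4$, normalize $\theta_i$ so that $a=0$. We pass to subsequences freely. There is a plane $P_0$ with $\int\dist(z,P_0)^2+|P-P_0|^2d\mu_i\to0$, and $\mu_i\to\mu_\infty$. By \eqref{lower}, together with H\"older's inequality if $n\ge4$, we have $\mu_\infty\ne0$. So $P_0$ is Lagrangian, and we may assume $P_0=\{y=0\}$ in coordinates $z=x+\sqrt{-1}y$.

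\emph{Step 1. If $t_i\in\R$, and $f$ is smooth with $f'$ compactly supported, then every limit of $f(\theta_i-t_i)\mu_i$ is a constant multiple of $\mathcal H^n\llcorner P_0$.}

Let $\zeta\in C_c^\infty(P_0\cap B_1)$. Use \eqref{flux} with a function $\psi$ that equals $y_j\zeta(x)$ near $P_0$. By \eqref{energy}, the measures $|f'+f'''|(\theta_i-t_i)|\xi_i|^2\mu_i$ are locally bounded, and they tend to zero away from $P_0$. As $\psi=0$ on $P_0$, the left side of \eqref{flux} tends to zero. On $P_0$ we have $\dv_{P_0}\na\psi=0$ and $\dv_{P_0}(J\na\psi)=-\p_j\zeta$. So the limit measure annihilates $\p_j\zeta$ for all $j$ and $\zeta$, which proves Step 1.

In particular, $\mu_\infty=\Theta\,\mathcal H^n\llcorner P_0$ with $0<\Theta\le2-\tau$.

\emph{Step 2. There are $b_i\in\R$ such that $\theta_i-b_i$ is uniformly bounded above on $B_{1/4}$ and, for every $s>0$,}
\[
\mu_i(B_{1/4}\cap\{\theta_i>b_i+s\})\to0,\qquad\liminf_{i\to\infty}\mu_i(B_{1/4}\cap\{|\theta_i-b_i|<s\})\ge\omega_n4^{-n}.
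\]

If $n\le3$, fix a small $\ep'>0$ and choose $t_i$ with
\[
\mu_i(B_{1/2}\cap\{\theta_i>t_i\})\le\ep'\le\mu_i(B_{1/2}\cap\{\theta_i\ge t_i\}).
\]
If $n\ge4$, let $t_i$ be a large constant $T$, and note that $\int_{\{\theta_i>T\}}(1+\theta_i-T)^qd\mu_i\le\Lambda T^{q-q'}$. In both cases Theorem \ref{main} gives $\theta_i\le t_i+1$ on $B_{1/4}$.

Let $\nu$ be the vague limit on $\R$ of the measures $4^n\omega_n^{-1}(\theta_i-t_i)_\#(\mu_i\llcorner B_{1/4})$. It is supported in $(-\infty,1]$, and it is not zero. For $n\ge4$ this follows from the $L^{q'}$ bound. For $n\le3$ it follows from Step 1, with $f$ increasing from $0$ to $1$ on $[-1,0]$. By Step 1 again,
\[
f(\theta_i-t_i)\mu_i\to\Big(\int f\,d\nu\Big)\mathcal H^n\llcorner P_0\qquad\text{for all }f\in C_c^\infty(\R).
\]
Let $b=\max\spt\nu$. There are then points $z_i\to0$ at which \eqref{mean} holds and $\theta_i(z_i)-t_i\to b$. Passing to the limit in \eqref{mean} with radius $1/8$ gives $e^{ab}\le\int e^{at}d\nu(t)$ for every $a\ge1$. Letting $a\to\infty$, we find $\nu(\{b\})\ge1$. So $b_i=t_i+b$ has the required properties.

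\emph{Step 3. Conclusion.} Step 2 applied to $-\theta_i$ gives numbers $b_i'$ with the corresponding properties from below. Since $\Theta<2$, the sets $\{|\theta_i-b_i|<s\}$ and $\{|\theta_i-b_i'|<s\}$ meet for large $i$. Hence $b_i-b_i'\to0$. Thus on $B_{1/4}$ the functions $\theta_i-b_i$ are uniformly bounded and tend to zero in measure. By Theorem \ref{main}, they tend to zero uniformly on $B_{1/8}$.

Now \eqref{harm} gives $\int\psi^2|\xi_i|^2d\mu_i\le4\int(\theta_i-b_i)^2|\na\psi|^2d\mu_i\to0$ for $\psi\in C_c^1(B_{1/8})$. By Allard's compactness theorem for integral varifolds \cite[6.4]{A}, $\Theta$ is an integer, so $\Theta=1$. Lemma \ref{small}, applied in $B_{1/8}$, contradicts the choice of $V_i$.
\end{proof}

\section{Collapsing HSLs in Euclidean space}

Our examples are translating solitons of the type constructed by Joyce-Lee-Tsui \cite[Theorem G]{JLT}; for $n=2$ see Castro-Lerma \cite{CL}. What matters here is their volume.

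\begin{proof}[Proof of Theorem \ref{sharp}]
For $0<\lambda<1$ let $L_\lambda$ be the image of the proper embedding
\[
F(t,y)=\Big(\lambda t+\frac{\sqrt{-1}}{2\lambda}|y|^2,\ e^{\sqrt{-1}t}y\Big)\in\C\times\C^{n-1},\qquad(t,y)\in\R\times\R^{n-1}.
\]
The Hermitian products of the coordinate vectors are
\[
\lan F_t,F_t\ran=\lambda^2+|y|^2,\qquad\lan F_t,F_{y_j}\ran=0,\qquad\lan F_{y_j},F_{y_l}\ran=\delta_{jl}+\lambda^{-2}y_jy_l .
\]
They are real, so $L_\lambda$ is Lagrangian. Moreover,
\[
F^*(dz_1\wedge\cdots\wedge dz_n)=e^{\sqrt{-1}(n-1)t}\big(\lambda+\lambda^{-1}|y|^2\big)\,dt\wedge dy_1\wedge\cdots\wedge dy_{n-1}.
\]
So the phase is $\theta=(n-1)t$. It is harmonic, because the metric is block diagonal and independent of $t$.

On $L_\lambda\cap B_1$ we have $|t|\le1/\lambda$ and $|y|^2\le2\lambda$. Hence for every $s\ge0$
\[
\int_{L_\lambda\cap B_1}(1+|\theta|)^s\,d\mathcal H^n\le C(n,s)\,\lambda^{\frac{n-3}2-s}.
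\]
On the other hand, $0\in L_\lambda$ and $\sup_{L_\lambda\cap B_{1/2}}\theta\ge1/(2\lambda)$. Letting $\lambda\to0$ disproves both assertions of Theorem \ref{main} for exponents $s<(n-3)/2$.

The union $\R^n\cup L_\lambda$ is a graded HSL varifold with density $2$ at the origin. As $\lambda\to0$, its volume in $B_1$ tends to $\omega_n$, its excess tends to zero, and $\int_{B_1}|\theta|^{(n-3)/2}d\mu$ stays bounded. After scaling, this disproves Theorem \ref{allard} for $q'=(n-3)/2$.
\end{proof}

For $n\ge4$ and a fixed small $\lambda$, the union $L_\lambda\cup(-L_\lambda)$ has bounded phase in $B_1$, volume less than $\omega_n$ in $B_1$, and density $2$ at the origin. So the pinching assumption in \cite[Theorem 1.3]{D} cannot simply be deleted in these dimensions.

\end{document}
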